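\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}

\title{Gumbel fluctuations for the random $d$-sphere of minimum volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give every $d$-simplex on $n$ vertices an independent cost, uniform in $[0,1]$, and let $M_{n,d}$ be the least total cost of a triangulated $d$-sphere through all the vertices. We find the limit law of $M_{n,d}$ for every $d\ge3$. Its median is $(a_d+o(1))n^{1-1/d}$ for an explicit constant $a_d$. Its deviation from the median is of order $n^{-1/d}$ and, after rescaling, converges to a Gumbel distribution. No assumption on the number of triangulations of $\mathbb S^d$ is needed.
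\end{abstract}

\section{Introduction}
Georgakopoulos, Haslegrave \& Larsson Danielsson \cite{GHL} asked how cheap a spanning $d$-sphere can be when the $d$-simplices on $n$ vertices carry independent uniform costs. In this paper we determine the limiting distribution of the optimum $M_{n,d}$ in every dimension $d\ge3$. The optimum is a sum of about $dn$ costs, but it fluctuates only by about the size of one of them.

\subsection{Background and motivation}
The case $d=1$ is the random travelling salesman problem \cite{Fri,Was}. For $d=2$, the median of $M_{n,2}$ is located in \cite{GHL} up to a factor $e/2$, using the threshold for spanning $2$-spheres found by Luria \& Tessler \cite{LT}. The related problem of filling a triangle by a cheap disc was solved by Benjamini, Lubetzky \& Peled \cite{BLP}.

For $d\ge3$, it is shown in \cite{GHL} that $M_{n,d}=O(n^{1-1/d})$ with high probability (w.h.p.). The lower bounds and concentration results there depend on estimates for the number of spheres. For $d=3$ they place the median between orders $n^{13/21}$ and $n^{2/3}$, and bound the fluctuations by $O_{\Pr}(\sqrt n)$. For $d\ge4$ the concentration result is conditional, and for $d\ge5$ so is the lower bound. The authors conjecture that the median is asymptotic to a constant times $n^{1-1/d}$.

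One obstacle is Gromov's question \cite{Gro} of whether there are only exponentially many $d$-spheres with $m$ facets; see \cite{DJ,BZ,CP,DP} for partial results. We do not answer it. We bound the number of spheres in terms of how far they are from having the fewest possible facets, and this is enough.

\subsection{Our setup}
Each $(d+1)$-subset $e$ of $[n]$ has an independent cost $W_e$, uniform in $[0,1]$. The cost, or \emph{volume}, of a set $S$ of facets is $W_S=\sum_{e\in S}W_e$. Thus $M_{n,d}$ is the minimum of $W_S$ over complexes with vertex set $[n]$ that are homeomorphic to $\mathbb S^d$. We write $\mu_n$ for its median. Put
\[
\Gamma=(d-1)(d+2),\qquad \gamma=\frac{(d+1)^{d+1}}{d^d},\qquad a_d=\frac de\Big(\frac e\gamma\Big)^{1/d}.
\]
A $d$-sphere $S$ with $v(S)$ vertices and $|S|$ facets has \emph{excess} $k(S)=|S|-dv(S)+\Gamma$. The lower bound theorem says that $k(S)\ge0$.

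\subsection{Our results}
\begin{theorem}\label{main}
The following hold for every $d\ge3$.
\begin{enumerate}[(i)]
\item $\mu_n=a_dn^{1-1/d}+O(n^{1-2/d}\log^Cn)$ for some $C=C(d)$.
\item For every $t\in\mathbb R$,
\[
\Pr\Big(M_{n,d}>\mu_n+t\,\frac{a_d}{d}\,n^{-1/d}\Big)\longrightarrow 2^{-e^t}.
\]
\item W.h.p.\ the minimal sphere has $(1+o(1))dn$ facets and is a connected sum of PL spheres, each with $O(\log^2n)$ vertices and excess at most $d$.
\end{enumerate}
\end{theorem}

Part (i) proves the conjecture of \cite{GHL} for $d\ge3$. Part (ii) is our main result. For $d=3$ it replaces the bound $\sqrt n$ on the fluctuations by their exact order $n^{-1/3}$, and identifies their law. Our proof does not cover $d=2$.

\subsection{Outline of the paper}
Section \ref{s:def} contains preliminaries, and Section \ref{s:count} the enumeration. The main difficulty in (ii) is that cheap spheres come in large clusters. Heuristically, a cheap sphere has about $n^{1-2/d}$ ways of relocating one vertex at little cost. We therefore count only \emph{stable} spheres, which no local move improves, and choose a level $L$ below which one stable sphere is expected (Section \ref{s:moves}). We never compute the probability of being stable. It suffices that this probability changes slowly under local changes to the sphere. From this we deduce the typical structure of a stable sphere (Section \ref{s:typ}), and that it is unlikely to share a facet with a distant competitor (Section \ref{s:overlap}). Section \ref{s:law} proves Theorem \ref{main}.

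\section{Definitions \& preliminaries}\label{s:def}
We fix $d\ge3$. The letter $C$ and the notation $O(\cdot)$ refer to constants depending only on $d$, which may change from line to line.

\subsection{Spheres and their summands}
From now on \emph{sphere} means $\mathbb F_2$-homology sphere, of dimension $d$ unless stated otherwise. That is, every link, including that of the empty face, has the $\mathbb F_2$-homology of a sphere of the appropriate dimension. We shall see that w.h.p.\ this enlargement does not change the optimum.

We identify a pure complex with its set of facets. Faces with $d$ and $d-1$ vertices are \emph{ridges} and \emph{hinges}. The \emph{degree} of a face is the number of facets containing it. A set $J$ of facets has vertex set $V(J)$, of size $v(J)$, and its \emph{components} are formed by sharing vertices. Its \emph{boundary} is generated by the ridges lying in exactly one facet of $J$. The dual graph of a sphere is $(d+1)$-connected \cite{Klee}, and the dual graph of each link is connected. Hence a face lying in both $J\subseteq S$ and $S\setminus J$ lies in the boundary of $J$.

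We use the following facts, where $g_i=h_i-h_{i-1}$ is the usual $g$-vector and $f_i$ counts $i$-dimensional faces.
\begin{enumerate}[(F1)]
\item The graph of a sphere of dimension $r\ge2$ is generically rigid in $\mathbb R^{r+1}$. Its excess and $g_2$ are nonnegative, and for $r\ge3$ the excess vanishes only for stacked spheres \cite{Kal,Fog,Tay}.
\item The Dehn--Sommerville relations give $|S|=\sum(d+2-2i)g_i$ and $f_{d-2}=\sum\big[\binom{d+2-i}3-\binom i3\big]g_i$, with sums over $0\le i\le(d+1)/2$. The terms with $i\ge2$ in the first sum add up to $k(S)$.
\item A sphere of excess at most $d$ is a PL sphere. For $d=3$ this follows from Walkup's theorem that $3$-manifolds with $g_2\le9$ are spheres \cite{Wal}. For $d\ge4$, all $g_i$ in (F2) are nonnegative \cite{PP,KX}, so $g_2\le2$, and homology manifolds with $g_2\le2$ are polytopal \cite{Zhe}.
\end{enumerate}

A \emph{missing facet} is a $(d+1)$-set that is not a facet although all its $d$-subsets are faces. A sphere without one is \emph{prime}. Cutting a sphere along all its missing facets expresses it uniquely as a connected sum of primes, its \emph{summands}, which are glued along a tree. Excess is additive under connected sums. Let $G_S$ be the graph in which two vertices are adjacent if they lie in a common summand.

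If $F*\partial G\subseteq S$, where $|F|+|G|=d+2$ and $G$ is not a face, then the \emph{flip} replaces $F*\partial G$ by $\partial F*G$. It is \emph{reducing} if $2\le|F|<|G|$; it then keeps all vertices and lowers the excess. A prime is \emph{irreducible} if it is not the boundary of a simplex and has no reducing flip. Flips, and replacing a homology ball by the cone over its boundary, take spheres to spheres.

A \emph{rooted} sphere is an isomorphism class of spheres with a distinguished ordered facet. For each rooted sphere we fix an ordering of every facet, so that attaching one rooted sphere to a facet of another is well defined. We write $\nu(S)=v(S)-d-1$, so $|S|=d\nu(S)+2+k(S)$. Summing an isomorphism-invariant function over the spheres on $[n]$ is the same as summing it over rooted spheres with weights $n!/((d+1)!\,|S|)$.

\subsection{A relative lower bound theorem}
The next proof adapts the McMullen--Perles--Walkup reduction (see \cite{Kal}).

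\begin{lemma}\label{lbt}
Partition a sphere $S$ into nonempty sets $A$ and $J$. Suppose $J$ has $c$ components and $b$ boundary ridges, and $V$ vertices lie outside $V(J)$. Then
\[
|A|\ge dV+\Gamma(c-1)+b/(d+1).
\]
\end{lemma}
\begin{proof}
We induct on the dimension, starting from $d=1$, where $|A|=V+b/2$. Suppose $E$ edges lie in no facet of $J$. In a generic embedding in $\mathbb R^{d+1}$, move each component of $J$ rigidly and the other vertices freely. By (F1) the $E$ edges rule out all nontrivial motions of this kind, so $E\ge(d+1)V+\binom{d+2}2(c-1)$.

Let the vertex $x$ lie in $e_x$ of these edges and $b_x$ boundary ridges. If $x\in V(J)$, then by induction it lies in at least $(d-1)e_x+b_x/d$ facets of $A$. Otherwise it lies in at least $(d-1)e_x-(d-2)(d+1)$, since its link has nonnegative excess. Summing gives $(d+1)|A|\ge2(d-1)E-(d-2)(d+1)V+b$, and the lemma follows.
\end{proof}

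Applying the lemma as stated, and also with $A$ and $J$ exchanged, gives
\begin{equation}\label{eq:lbt}
-d^2b\le|J|-dv(J)\le k(S)-\Gamma c-b/(d+1).
\end{equation}
If $A$ is connected, then by Mayer--Vietoris $c$ is the number of components of the boundary.

\subsection{Probabilistic tools}
A sum of $m$ independent uniform variables is at most $x$ with probability at most $x^m/m!\le(ex/m)^m$. We also use Harris's inequality \cite{Har}, that increasing events in a product space are positively correlated, and Pr\'ekopa's theorem \cite{Pre}, that marginals of log-concave functions are log-concave.

\section{On the number of simplicial spheres}\label{s:count}
\begin{proposition}\label{irr}
There is $\beta\in(0,1/d)$ such that there are at most $(Ck^\beta)^k$ irreducible spheres of excess $k$, up to isomorphism. Each has $O(k)$ facets.
\end{proposition}

For a facet $\sigma$ and $u\in\sigma$, let $\sigma^u$ be the other facet containing $\sigma-u$. Put $u,v\in\sigma$ in the same \emph{class} if $\sigma^u$ and $\sigma^v$ have the same vertex outside $\sigma$. Let the class sizes be $s_1\ge\dots\ge s_q$. If $A$ is a class with outside vertex $x$, then the star of $F=\sigma\setminus A$ is $F*\partial G$, where $G=A+x$.

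In an irreducible sphere, every facet satisfies
\begin{equation}\label{eq:classes}
s_1\le d-2\qquad\text{and}\qquad q\ge3.
\end{equation}
Indeed, $|F|\le1$ gives a missing facet or the boundary of a simplex. If $|F|=2$ then $G$ must be a face. By primality both sets $G+f$, $f\in F$, are then facets, and the sphere is the boundary of a simplex. If $q=2$ and $A$ is the larger class, then the link of $A$ is the boundary of a simplex not containing $x$. So $G$ is not a face, and there is a reducing flip.

For $d\ge4$ this already bounds the size. By \eqref{eq:classes} no vertex link is stacked, while counting vertex--facet incidences gives $(d+1)k(S)=2(d-1)g_2+\sum_xk(\operatorname{lk}x)$. Hence $v(S)\le(d+1)k(S)$.

We shall twice use the following \emph{scanning argument} from \cite{DJ,BZ}. Suppose there are initially $O(m)$ candidate operations, that each operation creates $O(1)$ new candidates, and that the required operations may be performed in any order as they become available. Go through the candidates, answering yes or no to each. This shows that $j$ operations have at most $\binom{C(m+j)}j$ outcomes.

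\subsection{Dimensions three to six}
Random vertex orders are used in the following way in the $\mu$-numbers of Bagchi \& Datta \cite{BD}.

\begin{proof}[Proof of Proposition \ref{irr} for $d\le6$]
Let $S$ have $m$ facets, and order its vertices by independent uniform times in $[0,1]$. The link of a face $\eta$ with $d-2$ vertices is a $2$-sphere. Call a vertex of this link \emph{early} if it precedes the last vertex of $\eta$, and let $b(\eta)$ be the number of components of the graph induced on the early vertices. Put $\kappa=1+\sum_\eta(b(\eta)-1)$.

Assign each facet and ridge to the face formed by its first $d-2$ vertices, and build the dual graph by treating the faces $\eta$ in lexicographic order. The dual graph of $\operatorname{lk}\eta$ is a plane subgraph of it. The part of this subgraph present before stage $\eta$ is the union of the cycles around the early vertices, and has $b(\eta)$ components. If $t_\eta$ facets are assigned to $\eta$, choose $t_\eta+b(\eta)-1$ edges that make this part connected and spanning. The other edges are dual to a forest. So they can be added one at a time, each closing the cycle around a hinge.

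In total we choose $m-1+\kappa$ edges, which form a connected spanning subgraph, so $\kappa\ge0$. There are $C^m$ choices for a spanning tree with its gluing maps, and $(Cm)^{2\kappa}/\kappa!$ for the other chosen edges. Scanning the arcs around hinges gives $C^m$ choices for the closures. Hence at most $C^mm^\kappa$ spheres have an order with a given value of $\kappa$.

Now keep each vertex of an $N$-vertex $2$-sphere with probability $x$, and let $b$ be the number of components induced. We claim (compare \cite{BDSS,Mur}) that
\begin{equation}\label{eq:planar}
\E b-1\le(1-x)^3\big((N-3)x-1\big).
\end{equation}
Equality holds for $N=4$. For $N>4$, contract an edge $uv$ lying in no separating triangle. This lowers $\E b$ by $x(1-x)\E(1-Y)$, where $Y$ counts the components on the other kept vertices that are adjacent to both $u$ and $v$. As $u,v$ have two common neighbours, $\E(1-Y)\le(1-x)^2$, and \eqref{eq:planar} follows.

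Integrate \eqref{eq:planar} against the density $(d-2)x^{d-3}$ of the last time in $\eta$. The link sizes satisfy $\sum N_\eta=(d-1)f_{d-2}$ and $\sum(2N_\eta-4)=\binom{d+1}3m$. With (F2) we obtain
\[
\E\kappa\le1+\frac{(d^2-1)m-6f_{d-2}}{(d+1)(d+2)}=\sum_{2\le i\le(d+1)/2}(d+2-2i)g_i\,\frac{(i-1)(d+1-i)}{(d+1)(d+2)}.
\]
The last fraction is at most $1/7$ for $i=2$. It equals $1/7$ for $i=3$, which occurs only for $d=5,6$. Since $g_2\ge0$, we get $\E\kappa\le k/7$, and we may take $\beta=1/7$.

It remains to show that $m=O(k)$ when $d=3$. By \eqref{eq:classes} no vertex link is stacked, so a link with $N$ vertices has fewer than $N-4$ separating triangles. Comparing the coefficients of $(1-x)^3$ as $x\to1$ shows that \eqref{eq:planar} is strict for $x$ near $1$. Each link with at most $32$ triangles therefore lowers the bound on $\E\kappa$ by a fixed amount. As $\kappa\ge0$, there are $O(k)$ such links. Either at least half the links are of this kind, or $m>4v(S)$. In both cases $m=O(k)$.
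\end{proof}

\subsection{Dimension at least seven}
\begin{proof}[Proof of Proposition \ref{irr} for $d\ge7$]
We show that for some $\eps_0=\eps_0(d)>0$ there are at most $m^{(1/d-\eps_0)m-N+o(m)}$ irreducible spheres with $m$ facets and $N$ vertices. This suffices, as $m/d-N\le k/d$ and $k\le m=O(k)$.

\medskip\noindent\emph{Step 1: a forest.}
Give the vertices independent uniform times in $\{1,\dots,\lceil\log m\rceil\}$. The time of a facet is the sum over its vertices, and its \emph{lower} neighbours are the adjacent facets of smaller time. Grow a forest in the dual graph, one time at a time. As long as a facet of the current time has lower neighbours in different trees, add it with one edge to each of these trees; call it a \emph{join}. Then add each remaining facet of that time. It is a \emph{source} if it has no lower neighbour. Otherwise attach it to a lower neighbour $\sigma^u$, its \emph{parent}, and call $u$ its \emph{apex}. Only ties can leave the forest disconnected, so the expected final number of trees is $o(m)$.

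To each tree associate a multiset of vertices, called \emph{symbols}. A source starts with its $d+1$ vertices. A facet with exactly one lower neighbour adds its apex. A join to $\sigma^{u_1},\dots,\sigma^{u_r}$ adds up the multisets and, for each $i\ge2$, removes one copy of the hinge $\sigma-u_1-u_i$. Other facets change nothing. Every vertex of a tree occurs among its symbols.

\medskip\noindent\emph{Step 2: counting labellings.}
Label the vertices of degree in $[2^j,2^{j+1})$ injectively from a pool of $\lceil(d+1)m/2^j\rceil$ labels, with disjoint pools for different $j$. Since $\prod_x\deg x\le C^m$, each sphere has at least $m^{N-o(m)}$ labelled versions.

For a ridge $\rho$, let $t(\rho)$ count the vertices $x$ for which $\rho+x$ contains at least three ridges of $S$. Each such set gives a triangle in the planar graph of a link. Planar graphs have linearly many triangles, so $\sum t(\rho)=O(m)$.

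The \emph{plan} consists of the forest with its gluing maps, and the following data for each facet: its time, whether it is a join, the directions of its lower neighbours, and the degrees of its faces and the numbers $t(\rho)$ for its ridges, rounded down to powers of two. There are $m^{o(m)}$ plans. Fix one, and follow the growth of the forest. For each tree, count the labellings that occur in some sphere with this plan.
\begin{itemize}
\item Each new symbol multiplies the count by at most the size of its pool.
\item The set of labellings of a tree is invariant under permutations of the pools. So at a join, agreement on a hinge divides the product of the counts by the pool sizes of its vertices, up to a constant factor.
\item If a non-join has exactly two lower neighbours, they meet in a hinge $\tau$. Its apex $x$ is such that $\tau+x$ already occurs in the tree, which leaves at most $\deg\tau$ choices.
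\item If a non-join has three or more lower neighbours, there are at most $t(\rho)$ choices, where $\rho$ is shared with the parent. These factors multiply to at most $C^m$.
\end{itemize}
For $\theta\in[0,1]$, call a vertex \emph{low} if its degree is at most $m^\theta$, and \emph{high} otherwise. Let $X(\theta)$ be the final number of low symbols, plus the number of facets with exactly two lower neighbours whose hinge has degree above $m^\theta$. The count above is at most $m$ to the power $\int_0^1X(\theta)\,d\theta+o(m)$. It therefore suffices to prove $\E X(\theta)\le(1/d-\eps_0)m+o(m)$ whenever $m^\theta>3$.

\medskip\noindent\emph{Step 3: the expected charge.}
The total number of symbols is twice the number of sources, plus the number of facets with one lower neighbour, plus $d-1$ times the number of trees. Define the \emph{surplus} of a tree with $h$ high symbols to be $\max(0,h-d+1)$. Surplus is superadditive at joins. A source with $\ell$ low vertices has surplus $\max(0,2-\ell)$. A high apex that is added as a symbol raises the surplus by one if the parent has at most two low vertices; call such a step \emph{safe}.

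Up to the term counting trees, $X(\theta)$ is thus at most the sum of the following charges. A source is charged $\min(2,\ell)$. A facet with one lower neighbour is charged $1$ unless the step is safe. A facet with exactly two lower neighbours $\sigma^u,\sigma^v$ is charged $1$ if $u,v$ are in different classes and all its other vertices are high. (If $u,v$ are in the same class, the hinge has degree $3$.)

Ties change each probability below by $o(1)$, so we ignore them. The numbers of lower neighbours in the classes are then independent, and uniform on $\{0,\dots,s_i\}$. Put $\Pi=\prod(s_i+1)$, and let $s(u)$ be the size of the class of $u$. The set of lower neighbours is $\emptyset$, $\{\sigma^u\}$ or $\{\sigma^u,\sigma^v\}$ (different classes) with probability $1/\Pi$, $1/(s(u)\Pi)$ or $1/(s(u)s(v)\Pi)$ respectively. So $\Pi$ times the expected charge of a facet with $\ell$ low vertices is at most
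\[
\binom q2\ \ (\ell=0),\qquad q+1\ \ (\ell=1),\qquad q+2+\frac1{s(u)s(v)}\ \ (\ell=2),\qquad q+2\ \ (\ell\ge3).
\]
For $\ell=2$, the fraction is present only if the low vertices $u,v$ are in different classes.

We compare these bounds with $\Pi/d$, using \eqref{eq:classes}. If $q\ge5$, they are at most $\binom q2<2^{q-1}(d+3-q)/d\le\Pi/d$. If $q=4$ and $s_1\le d-3$, they are at most $7<12(d-2)/d\le\Pi/d$. If $q=3$ and $s_1\le d-3$, they are at most $11/2<8(d-2)/d\le\Pi/d$.

This leaves $s_1=d-2$, with the other classes of sizes $(2,1)$ or $(1,1,1)$. Here $\Pi/d$ is $6(d-1)/d>5$ or $8(d-1)/d>6.8$ respectively, so only $\ell=2$ needs attention. Suppose the outside vertex of the large class is high. Then the steps with a high apex in that class are safe, which saves at least $(d-4)/(d-2)\ge3/5$. The bounds become $4.9$ and $6.4$, as required.

If that vertex is low, consider together the $d-1$ facets of the corresponding set $F*\partial G$. They all have $s_1=d-2$, and no facet is in two such sets. Exactly three vertices of $F\cup G$ are low. If one of them is in $G$, then one facet has $\ell=2$, and its extra charge is at most $1/(8(d-1))$. If two are, then two facets have extra charge at most $1/(6(d-1)(d-2))$ each. If all three are, there is no extra charge. The total for the $d-1$ facets is at most $5/6+1/48<6/7\le(d-1)/d$.

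There are finitely many cases and all the inequalities are strict, so $\eps_0$ exists.
\end{proof}

\subsection{From irreducible spheres to all spheres}
A \emph{fan} is a complex $\partial\rho*P$, where $|\rho|=d$ and $P$ is a path on other vertices.

\begin{lemma}\label{primes}
For $k\ge1$ there are at most $e^\nu(Ck^\beta)^k$ rooted primes with excess $k$ and $\nu+d+1$ vertices. Each can be partitioned into $O(k)$ single facets and $O(k)$ fans.
\end{lemma}
\begin{proof}
Consider simplices with labelled vertices, glued along ridges so that labels match. Two adjacent simplices with the same labels can be \emph{folded}: delete both, and glue together their former neighbours across corresponding ridges.

We claim that every sphere $S$ arises by at most $dk(S)$ folds from a connected sum $\hat S$ of \emph{cells}. The cells are boundaries of simplices and irreducible spheres of total excess at most $k(S)$, and the labels may repeat. Induct on the excess and then the size. The property passes to connected sums. To undo a reducing flip, attach $\partial(F\cup G)$ along one facet of $\partial F*G$. Each of the other $|F|-1$ facets now has an adjacent copy, and we fold these pairs. This proves the claim.

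Let $S$ be prime. We show that every facet $F$ along which two cells are glued shares a ridge with a folded facet. Otherwise both facets of $\hat S$ at each ridge of $F$ survive, so the labels of $F$ span a facet of $S$ by primality. The surviving copy of this facet then contains all ridges of $F$ in $\hat S$, which is impossible.

The gluing facets containing a given ridge form a path in the tree of cells. So the tree is a union of $O(k)$ such paths. Set aside the ends of these paths, the branch cells, the irreducible cells and the cells with a folded facet. These $O(k)$ cells have $O(k)$ facets in total, by Proposition \ref{irr}. What remains is $O(k)$ runs of simplices, each run being glued around a common ridge. The facets of a run form a fan in $\hat S$. Its inner path vertices have their whole stars in $S$, so only the two ends of the path can have equal labels. Halving each run gives the partition.

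A run is determined by its length and $O(1)$ further choices. Hence there are at most $(Ck^\beta)^k\binom{C(\nu+k)}{Ck}$ choices for $\hat S$. The outcome of the folds depends only on which pairs are folded, and an adjacent pair stays adjacent until it is folded. Scanning therefore gives at most $C^k\binom{C(\nu+k)}{Ck}$ outcomes. Finally, $\binom xy\le e^{\eta x}(1/\eta)^y$ for every $\eta>0$.
\end{proof}

Put $T=1+1/d$, so that $\gamma=dT^{d+1}=(d+1)T^d$. A \emph{leaf} of a rooted sphere is a vertex of degree $d+1$ outside the root facet. Let $\ell(S)$ be the number of leaves.

\begin{lemma}\label{gf}
Let $K\ge1$, $u\ge1$ and $0<y\le K^{-\beta}/C$, and put $z=e^{-Cy}/(\gamma+d(u-1))$. Then
\[
\sum z^{\nu(S)}y^{k(S)}u^{\ell(S)}\le1/d,
\]
where the sum is over rooted spheres of excess at most $K$.
\end{lemma}
\begin{proof}
A rooted sphere arises uniquely from a rooted prime by attaching rooted spheres to some non-root facets. So one plus the sum is at most any $B\ge1$ satisfying
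\[
1+z(B^{d+1}+u-1)+\sum_Pz^{\nu(P)}y^{k(P)}B^{|P|-1}\le B,
\]
where $P$ ranges over rooted primes with $1\le k(P)\le K$. Take $B=T$. The second term is $e^{-Cy}/d$. The last is $O(y)$ by Lemma \ref{primes}, because $zT^d\le1/(d+1)<1/e$. The inequality holds if $C$ is large.
\end{proof}

In the other direction, the number of rooted stacked spheres with a given $\nu$ is
\begin{equation}\label{eq:stacked}
\frac1{d\nu+1}\binom{(d+1)\nu}\nu=\Theta(\gamma^\nu\nu^{-3/2}).
\end{equation}

The last lemma of this section borrows the idea of protrusion replacement \cite{Bod}.

\begin{lemma}\label{shrink}
Suppose all summands of $S$ have excess at most $d$, and $\emptyset\ne J\subsetneq S$ has $b$ boundary ridges. There is a set $J^0$ of $O(b)$ facets on a subset of $V(J)$, with the same boundary and number of components as $J$, such that
\[
|J^0|-dv(J^0)\le|J|-dv(J).
\]
Moreover, replacing $J$ by $J^0$ in any sphere containing $J$ gives a sphere, and multiplies each vertex degree by $O(1)$.
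\end{lemma}
\begin{proof}
Mark the at most $2b$ facets containing a boundary ridge, and take the smallest subtree of summands containing them. Call a summand \emph{key} if it has a marked facet or is a branch point of this subtree. Partition each key summand as in Lemma \ref{primes}. Cut the fans at every path edge that carries a marked facet or a gluing facet of the subtree, and treat the facets at these edges singly. Include each hanging subtree with the facet from which it hangs.

This partitions $S$ into single facets and pieces of the form $X\setminus\{F\}$ or $X\setminus\{F_1,F_2\}$, where $X$ is a sphere. The latter are the segments of fans and the portions between two key summands. There are $O(b)$ parts. Each piece has a connected dual graph and no marked facet, so it lies in $J$ or is disjoint from $J$. We replace the pieces in $J$ one at a time.

A piece $X\setminus\{F\}$, or $X\setminus\{F_1,F_2\}$ with $F_1\cap F_2$ a ridge, is a homology ball with boundary of bounded size. If it has an interior vertex, replace it by the cone over its boundary from that vertex; otherwise it has bounded size already. For any other piece, $F_1$ and $F_2$ are facets or missing facets of every sphere containing the piece. Such a sphere is a connected sum involving $X$. Replace $X$ by a stacked sphere on $F_1\cup F_2$ that has $F_1$ and $F_2$ as facets. In every case $X$ is replaced by a stacked sphere, so the displayed inequality follows from $k(X)\ge0$.
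\end{proof}

\section{Local moves and bounds on the volume}\label{s:moves}
From now on $n$ is large and
\[
p=n^{-1/d},\qquad\Delta=\lceil\log^2n\rceil,\qquad n_1=n\Delta^{-C_1},\qquad\eps=\Delta^{-C_2},\qquad k_0=\eps^2n.
\]
Here $C_1$ is large in terms of $d$, and $C_2$ is large in terms of $C_1$. A quantity is \emph{negligible} if it is at most $\exp(-n/\Delta^{C})$ for some $C$. We consider moves only on spheres with more than $n_1$ and at most $n$ vertices. A vertex is \emph{tame} if its degree in $G_S$ is at most $\Delta$. It then lies in at most $\Delta$ summands and at most $\Delta^d$ facets.

\subsection{Moves}
Let $S\ne S'$ be spheres on the same vertices. Then $S'\setminus S$ and $S\setminus S'$ have the same boundary and the same vertex set $U^*$. Join two vertices of $U^*$ if they are adjacent in $G_S$ or share a facet of $S'\setminus S$. Each component $U$ of this graph carries sets $A\subseteq S'\setminus S$ and $R\subseteq S\setminus S'$ with a common boundary. We call $A$ a \emph{block}.

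A block is a \emph{patch} of $S$ if $|U|\le n_1$ and every vertex of $U$ is tame in both $S$ and $S'$. A patch is a \emph{bridge} if one of its components has disconnected boundary. A \emph{move} is a patch that is not a bridge and equals the whole of $S'\setminus S$ for some $S'$.

\begin{lemma}\label{local}
\begin{enumerate}[(a)]
\item If every block of $S'\setminus S$ is a patch and none is a bridge, then every block is a move.
\item Whether $A$ is a move, and the set $R$ that it removes, depend only on the summands of $S$ meeting $V(A)$ and their gluings along facets meeting $V(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose every component of $S'\setminus S$ has connected boundary. The missing facets of $S$ disjoint from $U^*$ are also missing facets of $S'$. Cut both spheres along them. This gives the same number of pieces in each, and every piece is a sphere. Each vertex of $U^*$ lies in exactly one piece of either sphere, and each piece of $S$ meets at most one block.

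For a piece $X$ of $S$, form $X'$ by deleting the facets of $S\setminus S'$ and adding the components of $S'\setminus S$ whose boundary lies in $X$. As the boundaries are connected, each component is added to exactly one $X$. Adjacent facets of a piece of $S'$ belong to the same $X'$. Hence each $X'$ is a nonempty union of pieces of $S'$, and by counting it is a single piece.

We may therefore replace $X$ by $X'$ for only those pieces that meet one block. This gives a sphere on the same vertices, and proves (a). The same replacement can be made in any sphere in which these pieces occur and are glued to the rest along facets avoiding $V(A)$. This proves (b).
\end{proof}

\begin{lemma}\label{patches}
Let $\hat p=2e\Delta^{d+2}p$. The sum of $\hat p^{|A|}$ over the patches of $S$ containing a given vertex is at most $\Delta^{O(1)}p$. Over the bridges it is at most $\Delta^{O(1)}p^{d^2}$.
\end{lemma}
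\begin{proof}
Let $A$ have $a$ facets, $g$ components, $g'$ boundary components and $V$ vertices off its boundary. Let $U=V(A)$ have $u\le(d+1)a$ vertices and induce $h$ components in $G_S$. Put $j=V+g'-g$.

Each boundary component lies in one component of $G_S[U]$, so the connectivity of a block gives $s:=j-h+1\ge0$. Each component of $G_S[U]$ contains facets of $R$, and hence part of the boundary, so $g'\ge h$. Applying Lemma \ref{lbt} in $S'$ to each component of $A$ gives
\[
r:=a-dj\ge g'+(d^2-2)(g'-g).
\]
Thus $r\ge h\ge1$ and $a\le ds+(d+1)r$. For a bridge, $r\ge d^2$.

Next, a component of $A$ with $a'$ facets has $\Delta^{O(a')}$ possible isomorphism types. To see this, root the tree of summands of $S'$, and order the vertices by the depth of the first summand containing them. In $G_{S'}$ the earlier neighbours of any vertex are pairwise adjacent. Within the component, let the parent of a vertex be its latest earlier $G_{S'}$-neighbour. Every earlier neighbour is then an ancestor and is adjacent to all vertices in between, so it is at most $\Delta$ steps above. The component is described by this forest and, for each facet, its last vertex and $d$ numbers at most $\Delta$.

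We now count the patches through the given vertex. There are at most $\Delta^{O(a)}n^{h-1}/(h-1)!$ choices for $U$. Root each component of $A$ at a boundary vertex. Choose the set of roots, and the rooted type at each root, in $\Delta^{O(a)}$ ways. Place the interior vertices, and one vertex of each remaining boundary component, in $u^j$ ways. Each other boundary vertex has at most $\Delta$ possible positions, since boundary ridges are faces of $S$. As $u^{h-1}/(h-1)!\le e^u$, the total weight for given parameters is at most
\[
\Delta^{O(a)}n^{h-1}u^sp^a\le(\Delta^Cn_1/n)^s(\Delta^Cp)^r,
\]
where $C$ does not depend on $C_1$. The number of parameter choices is absorbed in the same bound. Summing over $s$ and $r$ proves the lemma.
\end{proof}

\subsection{Stable spheres}
Fix costs $w\in[0,\infty)^S$ on the facets of $S$, and let all other costs be independent and uniform. A move $A$ is \emph{improving} if $W_A<\min(w_R,|A|\Delta^{d+2}p)$. Let $Q(S,w)$ be the probability that $S$ is \emph{stable}, meaning that no move is improving. Define $Q_Y(S,w)$ likewise, using only the moves that avoid the vertex set $Y$.

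\begin{lemma}\label{tilt}
There is $\delta=\Delta^{O(1)}p$, with $\delta\ge p$, such that for all $S$, $w$, $Y$ and $1\le t\le2$,
\[
e^{-\delta y}Q_Y(S,w)\le Q(S,w)\le Q_Y(S,w),\qquad e^{-\delta n(t-1)}Q(S,w)\le Q(S,tw)\le Q(S,w),
\]
where $y$ is the number of tame vertices in $Y$. In particular $Q(S,w)\ge e^{-\delta n}$.
\end{lemma}
\begin{proof}
The upper bounds are clear. Let $\theta_A$ be the threshold in the definition of an improving move. Then $\Pr(W_A<2\theta_A)\le\hat p^{|A|}$, so the first lower bound follows from Harris's inequality and Lemma \ref{patches}.

Let $f(t)$ be the probability that $W_A\ge t\theta_A$ for every move. The same argument gives $f(2)\ge e^{-\delta n}$. The constraints are linear in $(W,t)$, so $f$ is log-concave by Pr\'ekopa's theorem. Hence $Q(S,tw)\ge f(t)\ge f(1)^{2-t}f(2)^{t-1}$, and $f(1)=Q(S,w)\le1$.
\end{proof}

Define
\[
\Lambda(x)=\sum_S\int_{w\ge0,\ w_S\le x}Q(S,w)\,dw,
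\]
where $S$ ranges over spheres on $[n]$ of excess at most $k_0$. Choose $L$ with $\Lambda(L)=1$, and put $\lambda=dn/L$ and $L_t=L+t/\lambda$.

\begin{lemma}\label{level}
\begin{enumerate}[(a)]
\item $L=a_dn^{1-1/d}e^{O(\delta)}$, and so $\lambda^d=e^{d-1}\gamma n\,e^{O(\delta)}$.
\item $\Lambda(L_t)\to e^t$ for each fixed $t$. For all $x\ge0$, $\Lambda(x)\le\exp\big(\lambda(x-L)+\frac\eps2\lambda|x-L|\big)$.
\item For fixed $t$, the expected number of spheres on $[n]$ with excess above $k_0$ and cost at most $L_t$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_0=dn-\Gamma$ and $x=\Theta(np)$. Lemma \ref{gf} with $y=x/m_0$ gives an upper bound, and \eqref{eq:stacked} with $Q\ge e^{-\delta n}$ gives a lower bound. Together they show that
\[
\Lambda(x)=e^{O(\delta n)}\,n!\,\gamma^n\frac{x^{m_0}}{m_0!}=e^{O(\delta n)}\Big(\frac{x}{a_dn^{1-1/d}}\Big)^{dn}.
\]
This proves (a). Rescaling $w$ and applying Lemma \ref{tilt}, repeatedly if necessary, gives
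\[
s^{m_0-2\delta n}\le\Lambda(sx)/\Lambda(x)\le s^{m_0+k_0}\qquad(s\ge1,\ x>0),
\]
which implies (b).

For (c), let $K=\max(n,k)$. By Lemma \ref{gf} there are at most $n!\,\gamma^ne^{O(n^{1-\beta})}(CK^\beta)^k$ spheres of excess $k$. Each costs at most $L_t$ with probability at most $(L_t^{m_0}/m_0!)(CL_t/K)^k$. The product is at most $e^{O(n^{1-\beta})}(Cn^{\beta-1/d})^k$, whose sum over $k>k_0$ is negligible.
\end{proof}

\section{The structure of a stable sphere}\label{s:typ}
Let $\psi(x)=e^{-\eps\lambda|x-L|}$. On pairs $(S,w)$ with $V(S)=[n]$ and $k(S)\le k_0$, consider the measure
\begin{equation}\label{eq:measure}
e^{\lambda(L-w_S)}\psi(w_S)Q(S,w)\,dw .
\end{equation}
Write $\Xi$ for its total mass, and $\tP$, $\tE$ for the normalised law and its expectation. Summing Lemma \ref{level}(b) over intervals of length $1/\lambda$ gives $\Xi=O(1/\eps)$.

Below, $\E$ applied to a function of $w$ refers to independent exponential costs of mean $1/\lambda$. Put
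\[
\Phi(S)=\E[Q(S,w)\psi(w_S)],\qquad\omega(S)=\gamma^{-\nu(S)}\lambda^{-k(S)}\Phi(S).
\]
Then $\tP(S)$ is proportional to $\omega(S)$. Let $Z_N$ be the sum of $\omega$ over rooted spheres with $N$ vertices and excess at most $k_0$. For a stacked sphere on $n$ vertices, $\E\psi(w_S)\ge n^{-O(1)}$. So \eqref{eq:stacked} gives $Z_n\ge e^{-2\delta n}$, which is much larger than any negligible quantity. Also
\begin{equation}\label{eq:norm}
n!\,\gamma^n\lambda^{\Gamma-dn}e^{\lambda L}Z_n=O(n\,\Xi)=O(n/\eps).
\end{equation}

\begin{lemma}\label{compare}
\begin{enumerate}[(a)]
\item For $J\subseteq S$, we have $\E[Q_{V(J)}(S,w)\psi(w_{S\setminus J})]\le e^{O(\eps|J|)}\Phi(S)$. Consequently, every $f\ge0$ depending only on the costs in $J$ satisfies $\tE[f\mid S]\le e^{O(\eps|J|)}\E[fe^{\eps\lambda w_J}]$.
\item Let $S'$ arise from $S$ by deleting or adding summands and by cutting and regluing. Suppose at most $t$ facets are created or destroyed, and at most $t$ summands of $S'$ are new or involved in a changed gluing. Then $\Phi(S)\le e^{O(\eps t)}\Phi(S')$.
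\end{enumerate}
\end{lemma}
\begin{proof}
Adding or removing a cost $x$ changes $\psi$ by a factor at most $e^{\eps\lambda x}$, and $\E e^{\pm\eps\lambda w_e}=e^{O(\eps)}$. As $Q_{V(J)}$ does not depend on the costs in $J$, (a) follows from Lemma \ref{tilt}.

For (b), give the surviving facets the same costs in both spheres. Let $Y$ and $Y'$ be the vertex sets of the affected summands in $S$ and $S'$. By Lemma \ref{local}(b), $Q(S,w)\le Q_Y(S,w)=Q_{Y'}(S',w')$, and the latter depends only on surviving costs. A summand has at most $\Delta+1$ tame vertices, and $\delta(\Delta+1)\le\eps$. Now apply Lemma \ref{tilt}.
\end{proof}

\begin{lemma}\label{sizes}
Let $n_1<N\le n$. The sum of $\gamma^{-\nu}\lambda^{-k}$ over rooted $N$-vertex spheres with $k_0<k\le n$ is negligible, and $Z_N\le2e^{O(\eps(n-N))}Z_n$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{gf} with $y=2/\lambda$. Taking instead $y=1/\lambda$ and $u=1+\eps$, the spheres with more than $(d/\gamma+\eps)\nu$ leaves contribute at most $e^{-\eps^2\nu/2+O(pn)}$ to $Z_N$. This is negligible.

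In each of the other spheres, subdivide a non-root facet by a new leaf, in at least $d\nu$ ways. Each result arises at most $(d/\gamma+\eps)\nu+1$ times. By Lemma \ref{compare}(b), its weight is at least $\gamma^{-1}e^{-O(\eps)}$ times the original weight. So $Z_N\le e^{O(\eps)}Z_{N+1}$ up to a negligible term, and we iterate.
\end{proof}

\begin{lemma}\label{pattern}
Let $X$ be a rooted sphere of excess at most $k_0$, and let $E\subseteq X$. Count the copies of $X$ that form a subtree of summands of $S$, with nothing glued to the facets in $E$. Under $\tP$, their expected number is at most
\[
Cn|X|\,e^{O(\eps|X|)}(T/\lambda)^{k(X)}(d+1)^{-\nu(X)}T^{-|E|}.
\]
\end{lemma}
\begin{proof}
The expectation is at most $Cn\sum\omega(S)/Z_n$. Here the sum is over the ways of attaching rooted spheres $S_1,\dots,S_f$ to $f$ facets of $X\setminus E$ so that the result $S$ has $n$ vertices and excess at most $k_0$. Note that $\gamma^{-\nu(X)}T^{|X|}=T^{2+k(X)}(d+1)^{-\nu(X)}$.

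If $v(X)>n/2$, bound $\Phi$ by $1$. Lemma \ref{gf} bounds the sum by $\gamma^{-\nu(X)}\lambda^{-k(X)}T^{|X|-|E|}e^{O(pn)}$. This suffices, because $Z_n\ge e^{-2\delta n}$ and $\delta n=o(\eps|X|)$.

Otherwise $f\ge1$. Discard $X$, and assemble $S_1,\dots,S_f$ into one rooted sphere $S'$ by gluing all but one of their roots to non-root facets. Let $\nu'=\nu(S')=n-v(X)$. The $S_i$ have $D\ge d\nu'+f$ non-root facets in total, and there are $D(D-1)\cdots(D-f+2)\ge(d\nu')^{f-1}$ assemblies. Indeed, as in \cite{Pit}, repeatedly choose a free facet and the root of a different component; each assembly arises in $(f-1)!$ orders.

Conversely, $S'$ has at most $\nu'$ missing facets, so it arises at most $f(\nu')^{f-1}$ times. By Lemma \ref{compare}(b), a given set of $f$ facets contributes at most
\[
fd^{1-f}\gamma^{-\nu(X)}\lambda^{-k(X)}e^{O(\eps|X|)}Z_{n-\nu(X)}.
\]
Summing $d^{-f}$ over subsets of $X\setminus E$ gives $T^{|X|-|E|}$, and Lemma \ref{sizes} completes the proof.
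\end{proof}

Call $(S,w)$ \emph{typical} if the following hold.
\begin{enumerate}[(T1)]
\item Every vertex is tame.
\item The summands meeting any $G_S$-connected set of at most $\Delta$ vertices have total excess at most $d$.
\item Every facet costs at most $\Delta p$.
\item Every $J\subseteq S$ with $b$ boundary ridges satisfies
\[
\lambda w_J\ge|J|-\tfrac1{4d}\min(|J|,|S\setminus J|)-C(b\log\Delta+n_1/\Delta).
\]
\end{enumerate}

\begin{proposition}\label{typical}
Under $\tP$, the pair $(S,w)$ is typical with probability $1-\Delta^{O(1)}p$.
\end{proposition}
\begin{proof}
(T1) Let $X$ be the sum of all summands containing a vertex $x$ that is not tame, so $\nu(X)\ge\Delta-d$. Root $X$ at a facet starting with $x$, and let $E$ be the set of other facets containing $x$. For a small constant $\eta>0$, sum
\[
(2T/\lambda)^{k(X)}(d+1)^{-\nu(X)}T^{-|E|}e^{\eta\nu(X)}
\]
over all rooted $X$ of excess at most $k_0$ whose summands all contain the first root vertex. Decompose at the root, as in Lemma \ref{gf}. Then $1/T$ plus this sum is at most any $B\ge1$ close to $1$ with
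\[
\frac d{d+1}+\frac{e^\eta}{d+1}B^d+O(p)\le B,
\]
where Lemma \ref{primes} gives the term $O(p)$. The value $B=1+(d+2)\eta$ works. By Lemma \ref{pattern}, (T1) fails with probability $O(ne^{-\eta\Delta/2})$.

(T2) If (T1) holds and (T2) fails, take a minimal subtree of total excess above $d$ among the at most $\Delta^2$ summands concerned. It has at most $d+1$ summands of positive excess, and these include all its ends. So it consists of $O(1)$ summands joined by $O(1)$ paths of simplex summands, and it has $\Delta^{O(1)}$ facets, a number smaller than $1/\eps$. A path can be continued through each simplex summand in $d+1$ ways, which cancels the factor $1/(d+1)$. By Lemmas \ref{primes} and \ref{pattern}, the expected number of such subtrees is at most $n\Delta^{O(1)}\lambda^{-d-1}=\Delta^{O(1)}p$.

(T3) This follows from Lemma \ref{compare}(a) and a union bound, as $\lambda p=\Theta(1)$.

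(T4) A set of facets is determined by its boundary up to complementation. So the number of sets with $b$ boundary ridges is at most
\begin{equation}\label{eq:entropy}
2\binom{Cn}b\le\exp\big(O(b\log\Delta)+n_1/\Delta\big).
\end{equation}
For independent exponential costs, Chernoff's bound gives $\Pr(|\lambda w_J-|J||>|J|/(4d)+x)\le2e^{-x/C}$. Also $|\lambda w_S-|S||\le n_1/\Delta$ except with negligible probability. Applying these to the smaller of $J$ and $S\setminus J$, we see that (T4) fails with negligible probability. Passing to $\tP$ multiplies this by at most $e^{O(\delta n)}$, by Lemma \ref{gf} and the lower bound on $Z_n$.
\end{proof}

\section{Overlaps between cheap spheres}\label{s:overlap}
Call a sphere on $[n]$ \emph{good} if it has excess at most $k_0$, all its vertices are tame, and all its facets cost at most $\Delta p$. Fix $t$; constants in this section may depend on it. Give $S$ the costs $w$, and let the other costs be uniform. For nonempty $J\subseteq S$ with $v(S\setminus J)>n_1$, let $P_J$ be the probability that some good sphere $S'$ with $S'\cap S=J$ costs at most $L_t$.

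\begin{proposition}\label{overlap}
$\tE\big[\mathbf 1_{\rm typical}\sum_JP_J\big]=O(n^{-1/10})$.
\end{proposition}
\begin{proof}
Let $(S,w)$ be typical. Suppose $J$ has $j$ facets, $v$ vertices, $c$ components and $b$ boundary ridges. We first show that
\begin{equation}\label{eq:PJ}
P_J\le\Delta^{O(b)}\,n^c\,\lambda^{j-dv}\Big(1-\frac vn\Big)^{n-v}\exp\big(dv+O(\eps v)-(1-\eps)\lambda w_J\big).
\end{equation}

Take $J^0$ from Lemma \ref{shrink}, and delete the vertices of $V(J)\setminus V(J^0)$. This leaves $N=n-v+v(J^0)\ge v(S\setminus J)>n_1$ vertices. Let $\mathcal C$ be the family of spheres on them that contain $J^0$, have excess at most $n$, and in which the vertices of $J^0$ have degree at most $\Delta^{d+1}$. Then $P_J$ is at most the probability, for independent uniform costs, that some member of $\mathcal C$ has cost at most $x=L_t-w_J$ outside $J^0$.

Take the cheapest member $S''$. If its excess is at most $k_0$, then every move avoiding $V(J^0)$ leads to another member of $\mathcal C$, so no such move is improving. For any real $y$,
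\[
\mathbf 1\{y\le x\}\le e^{\lambda(x-y)+\eps\lambda|x-L|}\psi(y).
\]
Hence, by Lemma \ref{compare}(a), a given $S''$ contributes at most
\[
C^b\,e^{\lambda L-(1-\eps)\lambda w_J}\,\lambda^{|J^0|+\Gamma-dN}\,\gamma^N\omega(S'').
\]
If its excess exceeds $k_0$, the same holds with $\gamma^{-\nu}\lambda^{-k}$ in place of $\omega$.

A member of $\mathcal C$ is specified by a rooted sphere, an embedding of $J^0$ sending a fixed facet to the root, and a labelling of the other $n-v$ vertices. By the degree condition there are at most $\Delta^{O(b)}n^{c-1}$ embeddings. Lemma \ref{sizes}, \eqref{eq:norm} and the inequality $|J^0|+d(n-N)\le j$ now give
\[
P_J\le\Delta^{O(b)}n^c\,\frac{(n-v)!}{n!}\,\gamma^{-v}\lambda^j\,e^{O(\eps v)-(1-\eps)\lambda w_J}.
\]
Since $(n-v)!/n!\le(e/n)^v(1-v/n)^{n-v}$, Lemma \ref{level}(a) yields \eqref{eq:PJ}.

\medskip\noindent\emph{Large overlaps: $v>n_1$.}
Put $u=\min(v,n-v)$, so that $(1-v/n)^{n-v}\le e^{-u/2}$. By \eqref{eq:lbt},
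\[
n^c\lambda^{j-dv}\le\lambda^{k_0-b/(d+1)},\qquad dv\le j+d^2b,\qquad\min(j,|S|-j)\le du+k_0+d^2b.
\]
Together with (T4), these turn \eqref{eq:PJ} into
\[
P_J\le\exp\Big(-\frac u4-\frac{b\log\lambda}{d+1}+O(b\log\Delta+n_1/\Delta)\Big).
\]
Now $u+db\ge n_1$, because $v>n_1$ and $n-v+db\ge v(S\setminus J)>n_1$. By \eqref{eq:entropy}, the sum over all such $J$ is negligible.

\medskip\noindent\emph{Small overlaps: $v\le n_1$.}
Here $(1-v/n)^{n-v}\le e^{-(1-o(1))v}$. Let the components $J_i$ have parameters $j_i,v_i,b_i$. By walking around a spanning tree, we can cover $V(J_i)$ by $\lceil2v_i/\Delta\rceil$ connected sets of at most $\Delta$ vertices. By (T2), the summands meeting $V(J_i)$ have total excess at most $d+2dv_i/\Delta$. Apply \eqref{eq:lbt} in their connected sum. As $\log\lambda=o(\Delta)$, \eqref{eq:PJ} becomes
\[
P_J\le\prod_i\Delta^{O(b_i)}\,n\,\lambda^{d-\Gamma-b_i/(d+1)}\exp\big((1-1/d+o(1))j_i-(1-\eps)\lambda w_{J_i}\big).
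\]
We take a fractional moment. Put $\theta=2/d$, so that $P_J\le P_J^\theta$. By Lemma \ref{compare}(a),
\[
\tE\big[e^{-\theta(1-\eps)\lambda w_J}\,\big|\,S\big]\le e^{O(\eps j)}(1+\theta)^{-j}.
\]
Moreover $\log(1+\theta)>\theta-\theta^2/2=\theta(1-1/d)$. So for some constant $\eta>0$,
\[
\tE[\mathbf 1_{\rm typical}P_J\mid S]\le\prod_i\Delta^{O(b_i)}\big(n\lambda^{d-\Gamma-b_i/(d+1)}\big)^\theta e^{-2\eta j_i}.
\]

There are at most $n\Delta^{O(b)}e^{\eta j}$ connected sets with $j$ facets and $b$ boundary ridges. To see this, explore the dual graph from a starting facet and record which of the ridges met are boundary ridges. This has at most $\binom{(d+1)j}b\le C^be^{\eta j}$ outcomes. Each of the at most $b$ further dual components starts at a facet that meets a boundary ridge already found. By tameness, these starting facets can be chosen in $\Delta^{O(b)}$ ways.

Every component has $b_i\ge d+1$. The sum of the factors above over all connected sets is therefore at most
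\[
\Sigma:=\Delta^{O(1)}\,n\,\big(n\lambda^{d-\Gamma-1}\big)^{2/d}=\Delta^{O(1)}n^{-1+2/d+2/d^2}\le\Delta^{O(1)}n^{-1/9}.
\]
The sum over all small overlaps is at most $e^\Sigma-1$.
\end{proof}

\section{The limit law}\label{s:law}
The use of Harris's inequality in this section is in the spirit of the proof of Janson's inequality by Boppana \& Spencer \cite{BS}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the least cost of a homology sphere on $[n]$. We show that
\begin{equation}\label{eq:limit}
\Pr(M>L_t)\to\exp(-e^t).
\end{equation}

\emph{Lower bound.}
For each possible star $H$ of vertex $1$, let $E_H$ be the event that some sphere on $[n]$ with this star costs at most $L_t$. The cheapest sphere with star $H$ has no improving move that avoids vertex $1$. Lemmas \ref{tilt} and \ref{level} give
\[
\sum_H\Pr(E_H)\le e^\delta\Lambda(L_t)+o(1)=e^t+o(1).
\]
By symmetry each term is $o(1)$, uniformly in $H$. Harris's inequality then gives
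\[
\Pr(M>L_t)\ge\prod_H(1-\Pr(E_H))\ge\exp(-e^t)-o(1).
\]

\emph{Upper bound.}
Let $M'\ge M$ be the least cost of a good sphere, and put $G(t)=\Pr(M'>L_t)$. Fix $s<t$. Condition on $S$ having costs $w$, where $(S,w)$ is typical and $L_s<w_S\le L_t$. Consider the following events.
\begin{enumerate}[(1)]
\item $S$ is stable.
\item No bridge of $S$ has all its costs at most $\Delta p$.
\item None of the events defining the probabilities $P_J$ occurs.
\item No good sphere sharing no facet with $S$ costs at most $L_t$.
\end{enumerate}
Together they imply that $S$ is the cheapest good sphere. Indeed, by (3) and (4), a cheaper good sphere $S'$ would have $v(S\setminus S')\le n_1$. By (2) and Lemma \ref{local}(a), all its blocks would be moves, and one of them would have $W_A<w_R$. By (T1) and (T3), $w_R\le|A|\Delta^{d+2}p$. That move would be improving, contrary to (1).

All four events are increasing in the costs outside $S$. Event (2) has probability $1-o(1)$ by Lemma \ref{patches}, and (4) has probability at least $G(t)$. By Harris's inequality, all four hold with probability at least
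\[
Q(S,w)\Big(1-o(1)-\sum_JP_J\Big)G(t).
\]
Now sum over $S$ and integrate over $w$. On the set $w_S\le L_t$, the measure $Q\,dw$ is at most a constant times \eqref{eq:measure}, and hence at most $O(1/\eps)$ times $\tP$. By Propositions \ref{typical} and \ref{overlap}, the atypical pairs and the terms $P_J$ contribute $o(1)$. Therefore
\[
G(s)-G(t)\ge\big(\Lambda(L_t)-\Lambda(L_s)\big)G(t)-o(1)=(e^t-e^s)G(t)-o(1).
\]
For any fixed $t_0<\dots<t_r=t$, this gives $\limsup G(t)\le\prod_i(1+e^{t_i}-e^{t_{i-1}})^{-1}$. Refining the partition and letting $t_0\to-\infty$ yields $\limsup G(t)\le\exp(-e^t)$. This proves \eqref{eq:limit}.

\emph{Conclusion.}
The cheapest homology sphere is stable. By Lemma \ref{level}(c), Proposition \ref{typical} and the comparison of measures just used, the probability that $M\le L_t$ and this sphere is atypical or has excess above $k_0$ is $o(1)$. Letting $t\to\infty$, we see that w.h.p.\ it has excess at most $k_0$ and is typical. Its summands then have at most $\Delta+1$ vertices and excess at most $d$. By (F3) it is a PL sphere. This proves (iii), and shows that $M=M_{n,d}$ w.h.p.

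By \eqref{eq:limit}, $\mu_n=L+(\log\log2+o(1))/\lambda$. Parts (i) and (ii) now follow from Lemma \ref{level}(a), since $1/\lambda=(1+o(1))a_dn^{-1/d}/d$.
\end{proof}

\section{Outlook}
Theorem \ref{main}(ii) is centred at the median, which part (i) locates with an error much larger than the fluctuations. It would be interesting to expand $\mu_n$ explicitly down to order $n^{-1/d}$. This amounts to computing the probability $Q$ that we have avoided. We also have not proved convergence of moments; the limit law suggests that the variance of $M_{n,d}$ is asymptotic to $\frac{\pi^2}6(a_d/d)^2n^{-2/d}$.

Our argument uses the assumption $d\ge3$ in an essential way. In dimension two all spanning spheres have the same number of faces, so nothing forces the optimum to be a tree of small summands.

\end{document}
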